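\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[in]{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\setlist[enumerate]{label={\roman*.}, ref={(\roman*)}}

\newcommand{\df}{\stackrel{\text{def}}{=}}
\newcommand{\rest}{\mathord{\vert}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\WR}{\texttt{WR}}
\DeclareMathOperator{\im}{im}

\title{Weak randomness by finite counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

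\begin{abstract}
  A graphon is weakly random if all of its subgraphons give positive density to the same finite
  graphs. Coregliano and Malliaris proved that the families of graphs arising in this way are the
  infinite hereditary families closed under substitutions. They also proved that every limit of such
  a family has a weakly random subgraphon if and only if the family has no infinite antichain of
  prime graphs.

  We give short proofs of both theorems by counting in finite graphs, starting from the definition
  of convergence. No removal lemma and no measurable representation of a limit is needed. The same
  proofs give the extensions to finite relational languages, without theons.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Restricting a quasirandom sequence of graphs to vertex sets of linear size does not change the
limiting density of any finite graph~\cite{CGW89}. Coregliano and Malliaris~\cite{CM22b} asked what
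happens if one records only which densities are positive. They call a graphon \emph{weakly random}
if this record is the same in all of its subgraphons, and they call the resulting family of finite
graphs \emph{strongly persistent}. The constant graphons give three examples. The cographs are a
fourth, realized by the limit of the lexicographic powers of the $4$-cycle.

Their paper has two main theorems. The first says that a family with a graph on at least two
vertices is strongly persistent exactly when it is hereditary and closed under substitutions.
Moreover, the graphs that are positive in all subgraphons of an arbitrary graphon always form such a
family. The second says that all limits of such a family have weakly random subgraphons exactly when
its prime graphs contain no infinite antichain. We reprove these results as
Theorems~\ref{thm:persistence} and~\ref{thm:WR}, together with their extensions in~\cite{CM22b} to
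relational structures.

The original proofs take place in the limit object. They use the description of subgraphons by
weight functions~\cite{CM22a}, a removal lemma for graphons~\cite{Pet13}, and graphons on Cantor
spaces, which are analyzed by a density lemma for the first theorem and by a product estimate for
the second. The development is then repeated for structures in the language of theons~\cite{CR20}.

Our observation is that the existence part of both theorems needs just one property of a subgraphon
of measure $c$: a random set of $m$ vertices falls inside it with probability $c^m$. Let $\cC$ be
its family of positive graphs, and suppose that the ambient graphon is a limit of blow-ups of a
finite graph $R$. If induced subgraphs of $R$ that lie in $\cC$ occupy at most a fraction $\alpha$
of $R$, a union bound gives $c^m\leq 2^{\lvert R\rvert}\alpha^m$ for all $m$, so $c\leq\alpha$. When
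$R$ is a lexicographic product, every factor outside $\cC$ makes $\alpha$ smaller. Thus few factors
can be missing from $\cC$. This one estimate (Proposition~\ref{prop:main}) serves both theorems. It
applies to any subsequential limit of the products, so that limit never has to be described.

\medskip

Several ingredients come from earlier work. Recursive blow-ups with repeated factors are the
construction of~\cite{CM22b}, and the product in our estimate already appears in
\cite[Proposition~5.7]{CM22b}. The descent that proves Theorem~\ref{thm:WR}\ref{thm:WR:sufficient}
is that of~\cite[Lemma~5.6]{CM22b}, shortened by a minimal choice. Lemma~\ref{lem:count} has the
outline of~\cite[Lemma~4.6]{CM22b}, with the removal lemma replaced by counting in the manner of
Alon, Pach and Solymosi~\cite{APS01}. Lemma~\ref{lem:prime} is standard, and
Lemma~\ref{lem:blowup}\ref{lem:blowup:product} adapts the usual bound on the independence number of
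a lexicographic product~\cite{GS75}; see~\cite{GNP23} for related uses of these products. Taking
$m$th roots was suggested by a theorem of Cooley, Kang and Pikhurko (see~\cite[\S3.2]{HR20}), which
recovers the independence ratio of a graphon from the densities of large anti-cliques. None of these
results is assumed below.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the definitions and
Section~\ref{sec:subst} proves two lemmas on finite structures. Sections~\ref{sec:pers}
and~\ref{sec:WR} prove the two theorems. Section~\ref{sec:concl} compares the proofs with the
original ones.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Structures and densities}

Fix a finite relational language $\cL$, and call it \emph{binary} if all its arities are at most
$2$. A \emph{structure} is a finite, possibly empty, $\cL$-structure whose relations hold only on
tuples of distinct vertices. Every statement and proof below remains valid with ``graph'' in place
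of ``structure'', and may be read that way.

We write $V(N)$ for the vertex set of $N$, $\lvert N\rvert$ for its size and $N\rest_U$ for the
substructure induced by $U$. Embeddings preserve both relations and non-relations, and $N$ is
\emph{$H$-free} if $H$ does not embed in $N$. Families of structures, and sums over structures, are
taken up to isomorphism. A family is \emph{hereditary} if it is closed under substructures. The
\emph{density} $p(M,N)$ is the fraction of the $\lvert M\rvert$-subsets of $V(N)$ that induce a copy
of $M$.

\subsection{Limits and sub-objects}

A sequence $(N_n)$ \emph{converges} to the \emph{limit} $\phi$ if $\lvert N_n\rvert\to\infty$ and
$p(M,N_n)\to\phi(M)$ for every structure $M$. If all $N_n$ lie in $\cF$, then $\phi$ is a
\emph{limit of $\cF$}. By diagonalization, every sequence with $\lvert N_n\rvert\to\infty$ has a
convergent subsequence. For every $m$ we have $\sum_{\lvert M\rvert=m}\phi(M)=1$.

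\begin{definition}\label{def:subobject}
  A limit $\psi$ is a \emph{sub-object} of $\phi$ of \emph{measure} $c>0$ if there are structures
  $N_n$ and sets $U_n\subseteq V(N_n)$ with
  \[
    N_n\to\phi,\qquad N_n\rest_{U_n}\to\psi,\qquad \lvert U_n\rvert/\lvert N_n\rvert\to c.
  \]
  We call the sequence $(N_n,U_n)$ a \emph{witness}.
\end{definition}

Counting only the copies of $M$ that lie inside $U_n$ gives
\begin{equation}\label{eq:domination}
  \phi(M)\geq c^{\lvert M\rvert}\,\psi(M).
\end{equation}

\begin{remark}
  The limits of sequences of graphs are exactly the density functions $\phi_W$ of graphons
  $W$~\cite{LS06}. In~\cite{CM22b}, $W'$ is a subgraphon of $W$ when, by definition, $\phi_{W'}$ is
  a sub-object of $\phi_W$. So for graphs our statements are the statements about graphons made
  there.
\end{remark}

\section{Substitution, primality and blow-ups}
\label{sec:subst}

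\begin{definition}
  Let $F$ and $H$ be structures on disjoint vertex sets and let $v\in V(F)$. A \emph{substitution of
  $v$ in $F$ by $H$} is a structure $G$ on $(V(F)\setminus\{v\})\cup V(H)$ that induces $F-v$ and
  $H$ on these two sets and has the following property: for each $u\in V(H)$, sending $v$ to $u$ and
  fixing all other vertices embeds $F$ in $G$.

  A family is \emph{weakly closed under substitutions} if, for all members $F,H$ and all
  $v\in V(F)$, it contains at least one such $G$. A structure is \emph{prime} if it is not a
  substitution with $\lvert F\rvert,\lvert H\rvert\geq 2$.
\end{definition}

In a binary language there is at most one substitution of $v$ in $F$ by $H$. For graphs there is
exactly one, so weak closure is the usual closure under substitutions.

\begin{lemma}\label{lem:prime}
  If $K$ is prime and $F,H$ are $K$-free, then every substitution $G$ of a vertex $v$ in $F$ by $H$
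  is $K$-free.
\end{lemma}

\begin{proof}
  Suppose $G\rest_U\cong K$. Since $F$ is $K$-free, $U$ has at least two vertices in $V(H)$. Since
  $H$ is $K$-free, $U$ has a vertex outside $V(H)$. Then $G\rest_U$ is a substitution of $v$ in
  $F\rest_{(U\setminus V(H))\cup\{v\}}$ by $H\rest_{U\cap V(H)}$, contrary to primality.
\end{proof}

\begin{definition}
  Let $R$ and $H$ be non-empty. A \emph{blow-up} of $R$ is a structure partitioned into non-empty
  \emph{parts} $(V_v)_{v\in V(R)}$ of equal size, such that every map sending each $v$ to a vertex
  of $V_v$ is an embedding of $R$. We write $R[H]$ for any structure obtained by substituting a copy
  of $H$ for each vertex of $R$ in turn.
\end{definition}

For graphs, $R[H]$ is the lexicographic product. In general it is a blow-up of $R$ whose parts
induce $H$, and it can be chosen inside any weakly closed family containing $R$ and $H$. A blow-up
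of a blow-up of $R$ is again a blow-up of $R$.

For a non-empty hereditary family $\cC$ and a non-empty structure $R$, let
\[
  \alpha_\cC(R)\df\max\bigl\{\lvert U\rvert/\lvert R\rvert \bigm\vert
  U\subseteq V(R),\ R\rest_U\in\cC\bigr\}.
\]
Note that $\alpha_\cC(R)\leq 1-1/\lvert R\rvert$ whenever $R\notin\cC$.

\begin{lemma}\label{lem:blowup}
  Let $\cC$ be a non-empty hereditary family and write $\alpha\df\alpha_\cC$.
  \begin{enumerate}
  \item We have $\alpha(R[H])\leq\alpha(R)\,\alpha(H)$.\label{lem:blowup:product}
  \item If $N$ is a blow-up of $R$ and $1\leq m\leq\lvert N\rvert$, then at most a fraction
    $2^{\lvert R\rvert}\alpha(R)^m$ of the $m$-subsets of $V(N)$ induce a member of
    $\cC$.\label{lem:blowup:union}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $U$ induce a member of $\cC$ in a blow-up of $R$. Picking one vertex of $U$ from each part
  that it meets gives a copy of a substructure of $R$ that lies in $\cC$. So $U$ meets at most a
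  fraction $\alpha(R)$ of the parts.

  In $R[H]$, the set $U$ also occupies at most a fraction $\alpha(H)$ of each part, which
  gives~\ref{lem:blowup:product}. For~\ref{lem:blowup:union}, there are at most $2^{\lvert R\rvert}$
  unions of at most $\alpha(R)\lvert R\rvert$ parts, and each contains at most a fraction
  $\alpha(R)^m$ of the $m$-subsets of $V(N)$.
\end{proof}

\section{Persistence}
\label{sec:pers}

In this section we prove the first theorem. Prime structures play no role in it.

\begin{definition}
  For a limit $\phi$, let $Q(\phi)\df\{M\mid\phi(M)>0\}$ and $P(\phi)\df\bigcap_\psi Q(\psi)$, where
  $\psi$ ranges over the sub-objects of $\phi$. The limit $\phi$ is \emph{weakly random} if
  $P(\phi)=Q(\phi)$. A family is \emph{persistent} if it equals $P(\phi)$ for some $\phi$, and
  \emph{strongly persistent} if $\phi$ can be taken weakly random.
\end{definition}

Both $Q(\phi)$ and $P(\phi)$ are hereditary, because $\phi(M')\geq p(M',M)\,\phi(M)$ for every
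substructure $M'$ of $M$. By~\eqref{eq:domination}, $Q(\psi)\subseteq Q(\phi)$ for every sub-object
$\psi$ of $\phi$. If $\phi$ is a limit of a hereditary family $\cF$, then $Q(\phi)\subseteq\cF$.

\begin{theorem}[{\cite[Theorems~4.4 and~7.9]{CM22b}}]\label{thm:persistence}
  Let $\cF$ be a family of structures that has a member of size at least $2$, and consider these
  statements.
  \begin{enumerate}
  \item $\cF$ is strongly persistent.\label{thm:persistence:strong}
  \item $\cF$ is hereditary and weakly closed under substitutions.\label{thm:persistence:closed}
  \item $\cF$ is persistent.\label{thm:persistence:persistent}
  \end{enumerate}
  The first two are equivalent. For graphs, and in every binary language, all three are equivalent.
\end{theorem}

We begin with the necessity of closure under substitutions.

\begin{lemma}\label{lem:count}
  Let $F,H\in P(\phi)$, let $v\in V(F)$ and let $\psi$ be a sub-object of $\phi$. Then some
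  substitution of $v$ in $F$ by $H$ lies in $Q(\psi)$.
\end{lemma}

\begin{proof}
  Let $(N_n,U_n)$ be a witness for $\psi$ and put $u_n\df\lvert U_n\rvert$. For a map
  $g\colon V(F)\setminus\{v\}\to U_n$, let $E(g)$ be the set of $w\in U_n$ such that extending $g$
  by $v\mapsto w$ embeds $F$ in $N_n$. Since $F\in Q(\psi)$, there is $\delta>0$ with
  $\sum_g\lvert E(g)\rvert\geq 2\delta u_n^{\lvert F\rvert}$ for all large $n$. Call $g$ \emph{good}
  if $\lvert E(g)\rvert\geq\delta u_n$. The other maps contribute at most
  $\delta u_n^{\lvert F\rvert}$ to the sum, so at least $\delta u_n^{\lvert F\rvert-1}$ maps are
  good.

  There is $\epsilon>0$ such that $p(H,N_n\rest_{E(g)})\geq\epsilon$ for all large $n$ and all good
  $g$. Otherwise this density would tend to $0$ for some good maps $g_n$ along a subsequence. A
  further subsequence of $(N_n,E(g_n))$ would then witness a sub-object of $\phi$ in which $H$ has
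  density $0$, contrary to $H\in P(\phi)$.

  Hence there are $\Omega(u_n^{\lvert F\rvert-1+\lvert H\rvert})$ pairs $(g,S)$ in which $g$ is good
  and $S\subseteq E(g)$ induces $H$. For each pair, $\im(g)\cup S$ induces a substitution of $v$ in
  $F$ by $H$, and each set arises from boundedly many pairs. There are finitely many substitutions,
  so one of them has positive density in $\psi$.
\end{proof}

\begin{corollary}\label{cor:closed}
  If $\phi$ is weakly random or the language is binary, then $P(\phi)$ is weakly closed under
  substitutions.
\end{corollary}

\begin{proof}
  In the first case take $\psi=\phi$ in Lemma~\ref{lem:count}. In the second, the substitution is
  unique, so it lies in $Q(\psi)$ for every sub-object $\psi$.
\end{proof}

We turn to the construction that is shared by the two theorems.

\begin{definition}\label{def:construction}
  Let $\cF$ be hereditary and weakly closed under substitutions, and let $H_1,H_2,\ldots\in\cF$ have
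  size at least $2$. Let $R_0\in\cF$ have one vertex. Obtain $R_k$ from $R_{k-1}$ by applying the
  operation $R\mapsto R[H_k]$ exactly $\lvert H_k\rvert$ times, staying inside $\cF$. A
  \emph{blow-up limit} of $(H_k)$ is the limit of any convergent subsequence of $(R_k)$.
\end{definition}

Since $\lvert R_k\rvert\to\infty$, blow-up limits exist, and they are limits of $\cF$.

\begin{proposition}\label{prop:main}
  Let $\phi$ be a blow-up limit of $(H_k)$ and let $\psi$ be a sub-object of $\phi$ of measure $c$.
  Then $H_k\in Q(\psi)$ for all but at most $\ln(1/c)$ indices $k$.
\end{proposition}

\begin{proof}
  Put $\alpha\df\alpha_{Q(\psi)}$ and fix $\ell$. Every $R_n$ with $n\geq\ell$ is a blow-up of
  $R_\ell$. So~\eqref{eq:domination} and Lemma~\ref{lem:blowup}\ref{lem:blowup:union} give, for
  every $m\geq 1$,
  \[
    c^m
    =\sum_{\substack{M\in Q(\psi)\\\lvert M\rvert=m}}c^m\psi(M)
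    \leq\sum_{\substack{M\in Q(\psi)\\\lvert M\rvert=m}}\phi(M)
    \leq 2^{\lvert R_\ell\rvert}\alpha(R_\ell)^m.
  \]
  Take $m$th roots, let $m\to\infty$ and apply Lemma~\ref{lem:blowup}\ref{lem:blowup:product} to get
  \[
    c\leq\alpha(R_\ell)\leq\prod_{k=1}^{\ell}\alpha(H_k)^{\lvert H_k\rvert}.
  \]
  All factors are at most $1$, and those with $H_k\notin Q(\psi)$ are at most
  $(1-1/\lvert H_k\rvert)^{\lvert H_k\rvert}\leq 1/e$. As $\ell$ is arbitrary, the claim follows.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:persistence}}
  Clearly~\ref{thm:persistence:strong} implies~\ref{thm:persistence:persistent}. By
  Corollary~\ref{cor:closed}, \ref{thm:persistence:strong} implies~\ref{thm:persistence:closed}, and
  in a binary language so does~\ref{thm:persistence:persistent}.

  Assume~\ref{thm:persistence:closed}. Let $(H_k)$ list each member of $\cF$ of size at least $2$
  infinitely often, let $\phi$ be a blow-up limit, and let $\psi$ be any sub-object of $\phi$. Then
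  $Q(\psi)\subseteq Q(\phi)\subseteq\cF$, and $Q(\psi)$ contains every $H_k$ by
  Proposition~\ref{prop:main}. The remaining members of $\cF$ embed in some $H_k$: for a one-vertex
  member, substitute it for a vertex of $H_1$. Thus $Q(\psi)=\cF$ for all $\psi$, which
  proves~\ref{thm:persistence:strong}.
\end{proofof}

\section{Weak randomness}
\label{sec:WR}

In this section we prove the second theorem, by applying the same construction to an antichain.

\begin{definition}
  A hereditary family $\cF$ has the \emph{weakly random Erd\H{o}s--Hajnal property}, written
  $\cF\in\WR$, if every limit of $\cF$ has a weakly random sub-object. It is \emph{primally almost
  finite} if its prime members contain no infinite antichain under embeddability.
\end{definition}

\begin{theorem}[{\cite[Theorem~5.4, Propositions~8.2 and~8.4]{CM22b}}]\label{thm:WR}
  Let $\cF$ be a hereditary family.
  \begin{enumerate}
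  \item If $\cF$ is weakly closed under substitutions and $\cF\in\WR$, then $\cF$ is primally almost
    finite.\label{thm:WR:necessary}
  \item If the language is binary and $\cF$ is primally almost finite, then
    $\cF\in\WR$.\label{thm:WR:sufficient}
  \end{enumerate}
  In particular, for hereditary families of graphs closed under substitutions, $\WR$ is equivalent
  to being primally almost finite.
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:WR}\ref{thm:WR:necessary}}
  Suppose that $H_1,H_2,\ldots\in\cF$ form an infinite antichain of prime structures, which we may
  take of size at least $2$. Let $\phi$ be a blow-up limit, with $(R_n)$ as in
  Definition~\ref{def:construction}, and let $\psi$ be a weakly random sub-object of $\phi$. By
  Proposition~\ref{prop:main}, some $H_k$ lies in $Q(\psi)$. Let $\cC$ be the family of $H_k$-free
  structures.

  For $n\geq k$, view $R_n$ as a blow-up of $R_k$. Each part is built from a single vertex by
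  substituting structures $H_j$ with $j>k$, so it is $H_k$-free by Lemma~\ref{lem:prime}. Every
  non-empty $M\in Q(\phi)$ embeds in such an $R_n$, and therefore
  $\alpha_\cC(M)\geq 1/\lvert R_k\rvert$.

  On the other hand, by Corollary~\ref{cor:closed} we can choose $M_1\df H_k$ and
  $M_{r+1}\df M_r[H_k]$ inside $P(\psi)=Q(\psi)\subseteq Q(\phi)$.
  Lemma~\ref{lem:blowup}\ref{lem:blowup:product} gives
  $\alpha_\cC(M_r)\leq(1-1/\lvert H_k\rvert)^r\to 0$, a contradiction.
\end{proofof}

The other direction needs one background fact.

\begin{lemma}\label{lem:transitive}
  A sub-object of a sub-object of $\phi$ is a sub-object of $\phi$.
\end{lemma}

This is known and is used throughout~\cite{CM22b}. For graphons it is immediate
from~\cite[Lemma~3.3]{CM22a}, which identifies subgraphons with reweightings of the underlying
measure by $[0,1]$-valued functions of positive integral. To avoid relying on that description, we
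give a direct proof at the end of the section.

\begin{proofof}{Theorem~\ref{thm:WR}\ref{thm:WR:sufficient}}
  Suppose that a limit $\phi$ of $\cF$ has no weakly random sub-object, and put $\phi_1\df\phi$.
  Given a sub-object $\phi_k$ of $\phi$, let $H_k$ be a smallest member of the non-empty family
  $Q(\phi_k)\setminus P(\phi_k)\subseteq\cF$. Its proper substructures lie in $P(\phi_k)$, so $H_k$
  is prime by Corollary~\ref{cor:closed} and the uniqueness of substitutions. Choose a sub-object
  $\phi_{k+1}$ of $\phi_k$ with $H_k\notin Q(\phi_{k+1})$. It is a sub-object of $\phi$ by
  Lemma~\ref{lem:transitive}, so the process continues.

  For $j<k$ we have $H_k\in Q(\phi_k)\subseteq Q(\phi_{j+1})$, so $H_j$ does not embed in $H_k$. In
  particular the $H_k$ are pairwise non-isomorphic, and some subsequence has strictly increasing
  sizes. This subsequence is an infinite antichain of prime members of $\cF$.
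\end{proofof}

\begin{remark}
  In the presence of unary predicates, \cite[Proposition~8.2]{CM22b} excludes only infinite
  antichains of \emph{monochromatic} primes, whose vertices all satisfy the same unary predicates.
  The proof above gives this too. Restrict each term of a sequence converging to $\phi$ to its
  largest monochromatic set, and start from a sub-object $\phi_1$ witnessed by a subsequence. Then
  all $H_k$ are monochromatic.
\end{remark}

\begin{proofof}{Lemma~\ref{lem:transitive}}
  We use the standard concentration of samples. If $T$ is a uniformly random $m$-subset of $V(N)$
  and $m\geq 2\lvert H\rvert$, then $p(H,N\rest_T)$ has mean $p(H,N)$ and variance at most
  $2\lvert H\rvert^2/m$. Indeed, its second moment and $p(H,N)^2$ are both within
  $\lvert H\rvert^2/m$ of the probability that two random disjoint $\lvert H\rvert$-subsets of
  $V(N)$ both induce $H$. By Chebyshev's inequality, samples of growing size from a convergent
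  sequence converge in probability to its limit.

  Let $(N_n,U_n)$ witness that $\psi$ is a sub-object of $\phi$ of measure $c$, and let $(M_n,V_n)$
  witness that $\chi$ is a sub-object of $\psi$ of measure $d$. Both $N_n\rest_{U_n}$ and $M_n$
  converge to $\psi$, so we can let $m_n\leq\min\{\lvert U_n\rvert,\lvert M_n\rvert\}$ tend to
  infinity slowly enough that
  \[
    \sum_{\lvert H\rvert\leq m_n}\bigl\lvert p(H,N_n\rest_{U_n})-p(H,M_n)\bigr\rvert\to 0.
  \]
  Let $T_n$ be a uniformly random $m_n$-subset of $V(N_n)$. Given its size, $T_n\cap U_n$ is uniform
  in $U_n$. We can therefore couple it with a uniform subset $S_n\subseteq V(M_n)$ of the same size
  so that $M_n\rest_{S_n}\cong N_n\rest_{T_n\cap U_n}$ with probability $1-o(1)$. In probability,
  \[
    \lvert S_n\cap V_n\rvert/m_n\to cd,\qquad
    N_n\rest_{T_n}\to\phi,\qquad
    M_n\rest_{S_n\cap V_n}\to\chi.
  \]
  The first limit is the law of large numbers for hypergeometric variables, applied twice. The
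  others follow from the preceding paragraph, since $S_n\cap V_n$ is uniform in $V_n$ given its
  size. Along a subsequence, almost surely all three limits hold and the isomorphisms exist for
  large $n$. For such an outcome, the structures $N_n\rest_{T_n}$ and the images of $S_n\cap V_n$ in
  them witness that $\chi$ is a sub-object of $\phi$.
\end{proofof}

\section{Conclusion and open problems}
\label{sec:concl}

We have derived both characterizations of~\cite{CM22b} from a count of substitutions and a union
bound in a blow-up, treating graphs and relational structures together. Table~\ref{tab:compare}
lists the tools that these replace.

\begin{table}[htb]
  \centering
  \small
  \begin{tabular}{p{3.6cm}p{7.2cm}p{4.2cm}}
    Step & In~\cite{CM22b} & Here\\
    \hline
    Closure under substitutions
    & Removal lemmas for graphons and for theons (Lemmas~4.6 and~7.3)
    & Counting (Lemma~\ref{lem:count})\\[4pt]
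    Building the limit
    & Cantor spaces, an induction over primes and $L^1$-convergence (Lemma~4.12, Proposition~7.8)
    & Any convergent subsequence\\[4pt]
    Finding structures in a sub-object
    & Weight functions, a density lemma and a separate product estimate (Lemmas~4.3, 4.11 and~4.13,
      Propositions~5.7 and~7.8)
    & One estimate (Proposition~\ref{prop:main})
  \end{tabular}
  \caption{The main steps of the two proofs.}
  \label{tab:compare}
\end{table}

Two problems discussed by Coregliano and Malliaris are not settled by this argument. One is to
characterize $\WR$ for families that are not closed under substitutions, where the structures $R_k$
need not stay in the family. The other is to characterize $\WR$ in arity at least $3$.
Lemma~\ref{lem:count} and Proposition~\ref{prop:main} hold in every arity. What fails is the passage
to Corollary~\ref{cor:closed} for an arbitrary limit, because different sub-objects may contain
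different substitutions of the same two structures.

\end{document}
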